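\documentclass{article}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{tikz}

\tikzset{bv/.style={circle,draw,fill=black,inner sep=1.5pt},
         wv/.style={circle,draw,fill=white,inner sep=1.5pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand\Q{{\mathbb Q}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\cT{{\cal T}}
\newcommand\cC{{\cal C}}
\newcommand\cU{{\cal U}}
\DeclareMathOperator{\Aut}{Aut}

\title{Weighted Plane Trees Determined by Their Passports:\\
       a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

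\begin{abstract}
A {\em unitree}\/ is a weighted bicolored plane tree which can be recovered
from the degrees of its black and white vertices. Each unitree with integral
weights yields a pair of polynomials over~$\Q$ whose difference has the
least degree compatible with the multiplicities of their roots. Pakovich and
Zvonkin proved that the unitrees make up ten infinite series and ten
sporadic trees. We give a short, self-contained proof of their theorem. With
the exception of one series and one sporadic tree, a unitree consists of a
very simple core and of leaves of one weight hung on it, and the core is
again a unitree. This reduces most of the sporadic part of the list to
unweighted trees, where a counting formula is available. The proof applies
to arbitrary positive real weights.
\end{abstract}

\tableofcontents

\section{Introduction}

How close can the cube of one complex polynomial be to the square of
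another? The question goes back to a 1965 note of Birch, Chowla, Hall, and
Schinzel~\cite{BCHS}. For coprime polynomials of degrees $2k$ and $3k$,
Davenport~\cite{Davenport} showed that the difference has degree at least
$k+1$, and Stothers~\cite{Stothers} that this value occurs for every~$k$.
More generally, let two coprime polynomials of degree~$n$ have $p$ and $q$
distinct roots, with multiplicities given by partitions $\al$ and $\be$
of~$n$. Their difference has degree at least $n+1-p-q$, and
Zannier~\cite{Zannier} found all $(\al,\be)$ for which equality is possible.

Pakovich and Zvonkin~\cite{PZ} encoded the pairs attaining this bound by
weighted plane trees with black degrees $\al$ and white degrees~$\be$. When
only one such tree exists, they call it a {\em unitree}, and the polynomials
may then be taken in $\Q[x]$. Their main result
\cite[Theorem~5.4]{PZ} lists all unitrees; we recall it as
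Theorem~\ref{th:main}. It extends Adrianov's list for trees without
weights, see~\cite{Adrianov}, and is also the subject of Chapter~5 of the
monograph~\cite{APZ}. Our references and comparisons are to the arXiv text
of~\cite{PZ}.

The proof in \cite{PZ} sorts trees by their shape. It treats the
``brushes'' first, then three kinds of branches which may repeat at a
vertex, and for each kind it examines the remaining branch. The
possibilities are excluded by a long sequence of individual surgeries,
displayed in two dozen figures. Trees with given degrees have since been
counted by Kochetkov~\cite{Kochetkov} and by Lu and
Song~\cite{LuSong1,LuSong2}. The count is an alternating sum, however, and
Lu and Song~\cite{LuSong1} leave it as a question whether the classification
can be extracted from it.

We sort trees by their weights instead. Call an edge {\em heavy}\/ if it
ends a path of three edges and outweighs the first edge of that path. If a
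unitree has a heavy edge which is not a leaf, a minimality argument
identifies the tree at once. Otherwise all heavy edges have the same weight,
and {\em deleting them leaves a unitree}. This core is a chain, a star, a
double star, or a tree with equal weights, and it remains to see how the
leaves can be put back. The surgeries are replaced by one exchange lemma,
whose conclusion is an equality between small multisets of weights. Seven of
the ten sporadic trees are then read off from a single table.

Several ingredients are not ours, although we prove everything that we use.
Lemma~\ref{lem:branches}, the equality $u=s+t$ in Lemma~\ref{lem:three},
and the equality $s=t$ at the start of the proof of
Proposition~\ref{prop:inner} correspond to Lemmas 5.10 and 5.12 and
Proposition~5.16 of~\cite{PZ}. Exchanges of subtrees occur throughout that
paper. It also deletes leaves of weight~2 in order to check that the listed
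trees are unique, and our Section~\ref{sec:unique} largely follows it, except
for the series $A$--$E$. The formula for unweighted trees is
classical~\cite{Tutte,GJ}, and the classification of unweighted unitrees is
Adrianov's; that the former leads to the latter is noted in~\cite{PZ}. Our
contribution is the reduction to the core, together with the general form of
the exchange lemma which makes it work.

Section~\ref{sec:trees} fixes the terminology and proves the counting
formula. Section~\ref{sec:class} contains the theorem and its proof, and
Section~\ref{sec:further} mentions two problems which the method leaves open.

\section{Weighted trees and ordinary trees}\label{sec:trees}

\begin{definition}[Tree, passport, unitree]
By a {\em tree}\/ we mean a plane tree with at least one edge, properly
colored in black and white, with a positive real {\em weight}\/ on each
edge. Isomorphisms preserve colors, weights, and the cyclic orders at the
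vertices. A tree is {\em ordinary}\/ if all its weights are~1.

The {\em profile}\/ $\pi(x)$ of a vertex $x$ is the multiset of the weights
of the edges at~$x$. The number of its elements is the {\em valency}\/
of~$x$, and their sum is the {\em degree}\/ of~$x$. The {\em passport}\/
$(\al,\be)$ consists of the multisets of black and of white degrees. A
{\em unitree}\/ is a tree isomorphic to every tree with the same passport.
\end{definition}

Exponents in multisets denote multiplicities, $X+Y$ is the union of
multisets, and $\Sigma X$ is the sum of the elements of~$X$. The word
{\em leaf}\/ stands for a vertex of valency~1 and also for its edge. A
{\em branch}\/ at $x$ consists of an edge $xy$ and everything beyond~$y$;
its {\em weight}\/ is the weight of~$xy$. Note that an automorphism which
fixes an edge is the identity.

\begin{remark}[Real and integral weights]\label{rem:real}
Add up the degrees of the vertices on one side of an edge, with opposite
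signs for the two colors. Up to sign, the result is the weight of the edge.
Hence a tree with integral degrees has integral weights, and for such trees
our notion of a unitree agrees with that of~\cite{PZ}. In particular, a tree
having the passport of an ordinary tree is ordinary: its weights are
positive integers whose sum is the number of edges.
\end{remark}

Let $\nu(\la)$ be the number of distinct orderings of a multiset~$\la$.

\begin{proposition}[Counting ordinary trees]
Let $\al$ and $\be$ be partitions of $n$ into $p$ and $q$ parts, where
$p+q=n+1$. Then
\begin{equation}\label{eq:count}
\sum_{\cT}\frac{1}{|\Aut\cT|}\,=\,\frac{\nu(\al)\,\nu(\be)}{pq},
\end{equation}
where $\cT$ runs over the isomorphism classes of trees with the passport
$(\al,\be)$.
\end{proposition}

\paragraph{Proof.} We show by induction that there are $(p-1)!\,(q-1)!$
trees on labeled vertices of degrees $\al_1,\ldots,\al_p$,
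$\be_1,\ldots,\be_q$. This is clear for $n=1$. For $n>1$ fix a vertex of
degree~1, say a white one; it exists because $2n<2(p+q)$. If its neighbor is
the $i$th black vertex, then $\al_i\ge2$, and our tree comes from one of
$(p-1)!\,(q-2)!$ smaller trees by inserting a leaf into one of $\al_i-1$
corners. As $\sum(\al_i-1)=q-1$, the claim follows. Finally, each $\cT$ gives
$p!\,q!/\bigl(\nu(\al)\,\nu(\be)\,|\Aut\cT|\bigr)$ labeled trees.
\hfill$\Box$

\section{Classification of unitrees}\label{sec:class}

\subsection{Statement of the theorem}

We keep the letters used in~\cite{PZ}. The first five series depend on
weights $s,t>0$.

\begin{itemize}
\item[$A$:] a star with $k\ge0$ edges of weight $s$ and one edge of
  weight~$t$.
\item[$B$:] a chain of any length with the weights $s,t,s,t,\ldots$
\item[$C$:] an edge of weight $t$, with $k\ge1$ leaves of weight $s$ at one
  end and $l\ge1$ such leaves at the other.
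\item[$D$:] a chain of two edges with the weights $t,s$, with two leaves of
  weight $s$ at its first vertex and one leaf of weight $s+t$ at its last
  vertex.
\item[$E$:] a chain $B$ of length at least 2, with $k\ge0$ leaves of weight
  $s+t$ at one end and $l\ge1$ such leaves at the other.
\end{itemize}

\noindent
In the next five series, every weight which is not mentioned is~1.

\begin{itemize}
\item[$F$:] a white vertex with $k\ge2$ neighbors, one of degree $l$ and the
  others of degree~$m$; all further vertices are leaves.
\item[$G$:] a white vertex of degree $k\ge3$ with $k-1$ neighbors, all of
  degree $m\ge2$, one of which is joined to it by an edge of weight~2; all
  further vertices are leaves.
\item[$H$:] two black vertices of degrees $k,l\ge2$ with a common neighbor;
  all white vertices have degree~2, and the other black vertices are leaves.
  We write $H(k,l)$ for this tree.
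\item[$I$:] two black vertices of the same degree $k\ge2$ with a common
  neighbor; all white vertices have degree~3, and the other black vertices
  are leaves.
\item[$J$:] a chain of length 4 with black ends, with one leaf of weight~2
  at its middle vertex and $k\ge1$ leaves of weight~2 at each end.
\end{itemize}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.52]
\begin{scope}[shift={(1.5,4.5)}]
\draw (0,0) node[wv]{} -- (1,0) node[bv]{} -- (2,0) node[wv]{}
   -- (3,0) node[bv]{} (1,0) -- (1,1) node[wv]{};
\node at (1.5,-0.9) {\small tripod $(2,1,1)$};
\end{scope}
\begin{scope}[shift={(9,4.5)}]
\draw (0,0) node[bv]{} -- (1,0) node[wv]{} -- (2,0) node[bv]{}
   -- (3,0) node[wv]{} -- (4,0) node[bv]{} (2,0) -- (2,1) node[wv]{};
\node at (2,-0.9) {\small tripod $(2,2,1)$};
\end{scope}
\begin{scope}[shift={(18,4.5)}]
\draw (0,0) node[bv]{} -- (1,0) node[wv]{} -- (2,0) node[bv]{}
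   -- (3,0) node[wv]{} -- (4,0) node[bv]{}
   (2,0) -- (2,1) node[wv]{} -- (2,2) node[bv]{};
\node at (2,-0.9) {\small tripod $(2,2,2)$};
\end{scope}
\begin{scope}
\draw (0,0) node[bv]{} -- (1,0) node[wv]{} -- (2,0) node[bv]{}
   -- (3,0) node[wv]{} -- (4,0) node[bv]{} -- (5,0) node[wv]{}
   -- (6,0) node[bv]{} (2,0) -- (2,1) node[wv]{} -- (2,2) node[bv]{};
\node at (3,-0.9) {\small $H(3,2)$};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw (0,0) node[bv]{} -- (1,0) node[wv]{} -- (2,0) node[bv]{}
   -- (3,0) node[wv]{} -- (4,0) node[bv]{} -- (5,0) node[wv]{}
   -- (6,0) node[bv]{} (2,0) -- (2,1) node[wv]{} -- (2,2) node[bv]{}
   (4,0) -- (4,1) node[wv]{} -- (4,2) node[bv]{};
\node at (3,-0.9) {\small $H(3,3)$};
\end{scope}
\begin{scope}[shift={(16,0)}]
\draw (0,0) node[bv]{} -- (1,0) node[wv]{} -- (2,0) node[bv]{}
   -- (3,0) node[wv]{} -- (4,0) node[bv]{} -- (5,0) node[wv]{}
   -- (6,0) node[bv]{} -- (7,0) node[wv]{} -- (8,0) node[bv]{}
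   (2,0) -- (2,1) node[wv]{} -- (2,2) node[bv]{}
   (4,0) -- (4,1) node[wv]{} -- (4,2) node[bv]{}
   (6,0) -- (6,1) node[wv]{} -- (6,2) node[bv]{};
\node at (4,-0.9) {\small $Q$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{\small Six ordinary trees. A tripod is named after the lengths of
its legs; the three tripods belong to the series $F$, with the colors
exchanged.}
\label{fig:cores}
\end{figure}

The sporadic trees are given in the next table, in terms of the trees of
Figure~\ref{fig:cores}. To {\em cap}\/ a black leaf means to hang one new
leaf of weight~2 on it.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cll}
 & passport & construction \\ \hline
$K$ & $(3^21^2,\,2^4)$ & tripod $(2,2,2)$, one leaf capped \\
$L$ & $(3^3,\,2^41^1)$ & tripod $(2,2,1)$, both black leaves capped \\
$M$ & $(3^31^1,\,2^5)$ & tripod $(2,2,2)$, two leaves capped \\
$N$ & $(3^4,\,2^6)$ & tripod $(2,2,2)$, all leaves capped \\
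$O$ & $(5^4,\,2^{10})$ & $N$, with one more leaf of weight 2 at each black
      vertex \\
$P$ & $(5^3,\,3^5)$ & chain with the weights $3,2,1,1,2,3$, with a leaf of
      weight 3 at the middle \\
$Q$ & $(3^31^5,\,2^7)$ & see Figure~\ref{fig:cores} \\
$R$ & $(3^6,\,2^9)$ & $H(3,3)$, all leaves capped \\
$S$ & $(3^42^1,\,2^7)$ & $H(3,2)$, all leaves capped \\
$T$ & $(3^8,\,2^{12})$ & $Q$, all leaves capped
\end{tabular}
\end{center}

\begin{theorem}[Pakovich--Zvonkin]\label{th:main}
A tree is a unitree if and only if, after exchanging the colors and
multiplying all weights by a constant if necessary, it belongs to one of the
series $A,\ldots,J$ or is one of the trees $K,\ldots,T$.
\end{theorem}

\begin{remark}[The integral form]
If the weights are integers, divide them by their greatest common divisor.
No further scaling is then needed, and $s,t$ are coprime integers, as
in~\cite{PZ}. The statement there also records the diameters occurring in
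the first five series. They are visible from the definitions: at most~2
for~$A$, exactly 3 for~$C$, exactly 4 for~$D$, and unbounded for $B$
and~$E$.
\end{remark}

Sections~\ref{sec:operations}--\ref{sec:leaves} show that every unitree is
on the list, and Section~\ref{sec:unique} proves the converse. Trees are
identified with members of the list up to colors and scaling. To identify a
unitree it suffices to find its passport, so we may disregard the cyclic
orders when doing so.

\subsection{Four operations on trees}\label{sec:operations}

An operation which preserves the passport of a unitree preserves all its
invariants. We apply this observation to reordering branches, exchanging
branches, shifting a weight, and deleting leaves. Two branches are called
{\em similar}\/ if they are isomorphic as rooted weighted trees once the
cyclic orders are forgotten.

\begin{lemma}[Reordering]\label{lem:branches}
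At any vertex of a unitree, the branches are similar to each other, with at
most one exception.
\end{lemma}

\paragraph{Proof.} Attach to each vertex the cyclic word formed by the
similarity classes of its branches. Reordering the branches at $x$ does not
affect the words of the other vertices. The multiset of all words is an
invariant, so the word of $x$ is not affected either. Arrange this word in
blocks of equal letters. If there are three or more blocks, transposing two
adjacent blocks changes it. If it is $a^ib^j$ with $i,j\ge2$, it differs from
$a^{i-1}bab^{j-1}$. Thus it is $a^i$ or~$a^ib$.
\hfill$\Box$

\begin{lemma}[Exchange]\label{lem:exchange}
Let $x\ne y$ be vertices of the same color in a unitree. Choose a set of
branches at $x$ not containing $y$, and a set of branches at $y$ not
containing~$x$; either set may be empty. Let $X$ and $Y$ be the multisets of
their weights, and write $\pi(x)=X+X'$, $\pi(y)=Y+Y'$. Suppose that
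$\Sigma X=\Sigma Y$ or $\Sigma X'=\Sigma Y'$. Then:
\begin{itemize}
\item[\rm (a)] exchanging the two sets of branches gives an isomorphic tree;
\item[\rm (b)] $X=Y$ or $X'=Y'$;
\item[\rm (c)] if the two sets are single branches of equal weight, with
  first edges $xx'$ and $yy'$, then $\pi(x)=\pi(y)$ or $\pi(x')=\pi(y')$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} The degrees of $x$ and $y$ are either kept or
interchanged, which gives~(a). The profiles $X+X'$ and $Y+Y'$ are replaced by
$Y+X'$ and $X+Y'$, and no other profile changes. So $X+X'$ is one of the two
new profiles, which gives~(b). In~(c) all profiles are kept. Label each edge
by the profiles of its black and white ends. Just two labels are replaced, so
the old label $(\pi(x),\pi(x'))$ is one of the new labels
$(\pi(y),\pi(x'))$ and $(\pi(x),\pi(y'))$.
\hfill$\Box$

\begin{definition}[Heavy edge]
A path $x_0x_1x_2x_3$ is {\em rising}\/ if its last edge $x_2x_3$ has greater
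weight than its first edge $x_0x_1$. An edge is {\em heavy}\/ if it is the
last edge of a rising path.
\end{definition}

\begin{lemma}[Rising paths]\label{lem:three}
Let $x_0x_1x_2x_3$ be a rising path in a unitree, with the weights $s,t,u$.
Then $u=s+t$, and there is a multiset $Z$ such that
\begin{equation}\label{eq:Z}
\pi(x_1)=\{s,t\}+Z,\qquad \pi(x_3)=\{s+t\}+Z.
\end{equation}
In particular, $x_3$ is a leaf if and only if $x_1$ is bivalent.
\end{lemma}

\paragraph{Proof.} Move the branch at $x_1$ containing $x_0$ to the
vertex~$x_3$, and give the edges $x_1x_2$ and $x_2x_3$ the weights $s+t$ and
$u-s$. Every vertex keeps its degree. Hence the multiset of all weights is
unchanged, that is, $\{t,u\}=\{s+t,u-s\}$, and so $u=s+t$. Now apply
Lemma~\ref{lem:exchange}(b) to the vertices $x_1,x_3$ of the original tree
and to all their branches off the path. Here $X'=\{s,t\}$ and $Y'=\{s+t\}$
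are different, so $X=Y$.
\hfill$\Box$

\medskip

Consequently, the weights $a,b,c$ of any three consecutive edges of a
unitree satisfy
\begin{equation}\label{eq:abc}
|a-c|\in\{0,b\}.
\end{equation}

\begin{lemma}[Deleting leaves]\label{lem:prune}
Let $\cT$ be a unitree in which all edges of weight $d$ are leaves, and
suppose that deleting them leaves a tree~$\cC$. Then $\cC$ is a unitree.
Moreover, if the deleted leaves are hung on $\cC$ in another way which gives
the passport of~$\cT$, then some automorphism of $\cC$ takes the new set of
attachment vertices to the old one.
\end{lemma}

\paragraph{Proof.} Suppose that hanging the deleted leaves on a tree $\cC'$
produces a tree $\cT'$ with the passport of~$\cT$. Being isomorphic to $\cT$,
the tree $\cT'$ has no edges of weight $d$ besides these leaves. Therefore an
isomorphism $\cT'\to\cT$ restricts to an isomorphism $\cC'\to\cC$ which
matches the attachment vertices. Taking $\cC'=\cC$ we get the second
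assertion. For the first, let $\cC'$ be any tree with the passport of~$\cC$,
and transfer the leaves along a bijection between the vertices of $\cC$ and
$\cC'$ which preserves colors and degrees.
\hfill$\Box$

\subsection{Ordinary unitrees}

\begin{proposition}[Adrianov]\label{prop:ordinary}
An ordinary unitree is of type $A$, $B$, $F$, $H$, $I$, or~$Q$.
\end{proposition}

\paragraph{Proof.} For $a,b\ge1$ we have $a!\,b!\le(a+b-1)!$, strictly if
$a,b\ge2$. Hence a partition $\la$ with $r$ parts taking $c$ distinct values
has $\nu(\la)\ge r!/(r-c+1)!$, with equality only if at most one value is
repeated. The bound is $r$ for $c=2$, is $r(r-1)$ for $c=3$, and is larger
for $c>3$.

Take an ordinary unitree which is neither a star nor a chain. It has at
least three leaves, and by~\eqref{eq:count} its passport satisfies
$\nu(\al)\,\nu(\be)\le pq$.

Suppose that neither $\al$ nor $\be$ has all parts equal. Then $\nu(\al)=p$
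and $\nu(\be)=q$, so each of them has all parts but one equal. Two leaves
have the same color, say white; thus $\be=k^11^{q-1}$. All black vertices are
then adjacent to the white vertex of degree~$k$, and we obtain~$F$.

Otherwise we may assume that $\be=b^q$, where $b,q\ge2$. Then $\al$ has at
least three parts equal to~1, and some greater part. From $bq=p+q-1$ we get
$p-1=(b-1)q$, and our inequality becomes
$$
(b-1)\,\nu(\al)\,\le\,p(p-1).
$$
If $\al$ takes three or more values, then $b=2$ and $\al=k^1l^11^{p-2}$,
which is~$H$. It remains to consider $\al=k^j1^{p-j}$, where $j(k-1)=q-1$.
For $j=1$ we get~$F$. For $j=2$ the inequality says $b\le3$, and we get $H$
or~$I$. For $j\ge3$ we have $\nu(\al)\ge\binom p3$, whence $(b-1)(p-2)\le6$.
Since $q\ge4$, this forces $b=2$ and $q\le7$. The tree is not a chain, so
$k\ge3$, and $j(k-1)\le6$ leaves only $j=k=3$. This is~$Q$.
\hfill$\Box$

\subsection{Trees without heavy edges}

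The next lemma does not assume that the tree is a unitree.

\begin{lemma}[Alternating weights]\label{lem:level}
A tree without rising paths is of one of the following kinds:
\begin{itemize}
\item a star;
\item a tree with all weights equal;
\item a chain $x_0x_1\ldots x_m$, $m\ge3$, with alternating weights
  $s\ne t$, possibly with additional leaves at $x_1$ and $x_{m-1}$ which
  have the weights of $x_0x_1$ and $x_{m-1}x_m$ respectively.
\end{itemize}
In particular, if it has a bivalent vertex, then all its bivalent vertices
have the same profile, and this profile contains every weight occurring in
the tree.
\end{lemma}

\paragraph{Proof.} If the tree is not a star, a longest path $x_0\ldots x_m$
has $m\ge3$, and its weights are $s,t,s,t,\ldots$ An additional edge at $x_i$
has the weight of $x_{i-2}x_{i-1}$ if $i\ge2$, and that of $x_{i+1}x_{i+2}$
if $i\le m-2$. If $s=t$, then all weights equal~$s$, by induction on the
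distance from the path. If $s\ne t$, the two requirements are incompatible.
So additional edges occur only at $x_1$ and $x_{m-1}$, and they are leaves
because the path is longest.
\hfill$\Box$

\begin{proposition}[No heavy edges]\label{prop:level}
A unitree without heavy edges either has all weights equal, or is of type
$A$, $B$, or~$C$.
\end{proposition}

\paragraph{Proof.} A star is of type $A$ by Lemma~\ref{lem:branches}. A tree
of the third kind with $m=3$ is of type~$C$. Let $m\ge4$, and suppose that
there is an additional leaf at~$x_1$. Exchange all the branches off the chain
at $x_1$ with those at~$x_3$; Lemma~\ref{lem:exchange}(a) applies, with
$X'=Y'=\{s,t\}$. The path $x_1x_2x_3$ followed by the transferred leaf has
the weights $t,s,s$, so it is rising in one of the two directions. This is a
contradiction. The same holds at the other end, and the tree is of type~$B$.
\hfill$\Box$

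\subsection{Trees with a heavy edge which is not a leaf}

\begin{proposition}[An inner heavy edge]\label{prop:inner}
If some heavy edge of a unitree is not a leaf, then the tree is of type $G$
or~$P$.
\end{proposition}

\paragraph{Proof.} Call a rising path $x_0x_1x_2x_3$ {\em deep}\/ if $x_3$ is
not a leaf, that is, if the multiset $Z$ in~\eqref{eq:Z} is non-empty. Let a
deep path have the weights $s,t,s+t$, and let $w\in Z$. There are edges of
weight $w$ off the path both at $x_3$ and at~$x_1$, so the tree has paths
with the weights $t,s+t,w$ and $w,t,s+t$. By~\eqref{eq:abc},
$$
w\in\{t,\,s+2t\}\qquad\mbox{and}\qquad w\in\{s,\,s+t,\,s+2t\}.
$$
If $w=t$, this gives $s=t$. If $w=s+2t$, then again $s=t$, since
Lemma~\ref{lem:branches} forbids three different weights at~$x_1$. Thus
{\em every deep path has weights of the form $s,s,2s$, and each element of
its multiset $Z$ is $s$ or~$3s$.}

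\medskip

{\em Case 1: $3s\in Z$ for some deep path.} Scale so that $s=1$. By
Lemma~\ref{lem:branches} at $x_1$, the multiset $Z$ contains only one~3; by
the same lemma at $x_3$, it contains no~1. Hence $Z=\{3\}$. The edges of
weight~3 at $x_3$ and at $x_1$ end rising paths through $x_2$ with the
weights $1,2,3$ and $2,1,3$. Such paths cannot be deep. Therefore both edges
are leaves, and $x_2$ is bivalent. Finally, the two branches of weight~1 at
$x_1$ are similar, by Lemma~\ref{lem:branches}. The tree is~$P$.

\medskip

{\em Case 2: for every deep path, all elements of $Z$ equal~$s$.} The
{\em side branches}\/ of a deep path are the branches at $x_1$ and at $x_3$
which do not contain~$x_2$; they all have weight~$s$. Among the side branches
of all deep paths choose one, $\cU$, with the fewest edges. Fix its deep path
and scale so that $s=1$. By Lemma~\ref{lem:exchange}(a) we may assume that
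$\cU$ is attached to whichever of $x_1,x_3$ we wish.

We claim that $\cU$ is a single edge. If not, its first edge leads to a
vertex $y$ and is followed by an edge $yz$, of some weight~$w$.
\begin{itemize}
\item If $w\ne1$, let $\cU$ be attached to~$x_1$. The path $x_2x_1yz$ has the
  weights $1,1,w$, so $w=2$ by~\eqref{eq:abc}. This path is deep since $x_1$
  is not bivalent. Its side branches at $z$ are smaller than~$\cU$.
\item If $w=1$, let $\cU$ be attached to~$x_3$. The path $zyx_3x_2$ has the
  weights $1,1,2$. It is deep since $x_2$ is not a leaf. Its side branches at
  $y$ are smaller than~$\cU$.
\end{itemize}
Both conclusions contradict the choice of~$\cU$, and the claim follows.

Let $\cU$ be attached to~$x_3$. Since $\pi(x_1)\ne\pi(x_3)$,
Lemma~\ref{lem:exchange}(c) shows that all side branches at $x_1$ are leaves,
and then that those at $x_3$ are leaves too. An additional edge at $x_2$, of
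weight $w$, ends paths with the weights $1,1,w$ and $1,2,w$; so $w=1$
by~\eqref{eq:abc}. By Lemma~\ref{lem:branches} all branches of weight~1 at
$x_2$ are similar. As $x_1$ and $x_3$ have the same degree, the tree is of
type~$G$.
\hfill$\Box$

\subsection{Trees whose heavy edges are leaves}\label{sec:leaves}

In this subsection $\cT$ is a unitree which has heavy edges, all of them
leaves. Its {\em core}\/ $\cC$ is obtained by deleting the heavy edges. A
vertex of $\cC$ is a {\em carrier}\/ if a heavy leaf hangs on it.

\begin{lemma}[The core]\label{lem:core}
The core is a unitree without rising paths, and it has a bivalent vertex. If
$\{s,t\}$ is the profile of this vertex in~$\cC$, then all weights in $\cC$
are $s$ or~$t$, and all heavy edges have weight $s+t$. Furthermore:
\begin{itemize}
\item[$(*)$] a vertex of $\cC$ adjacent to a carrier is either a leaf of
  $\cC$ or bivalent in~$\cT$.
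\end{itemize}
\end{lemma}

\paragraph{Proof.} By construction $\cC$ has no rising paths. Let
$x_0x_1x_2x_3$ be any rising path of~$\cT$, with the weights $s,t,s+t$. As
$x_3$ is a leaf, $x_1$ is bivalent. The edge $x_1x_2$ is not a leaf, hence
not heavy. If $x_0x_1$ were heavy, it would end a rising path $zx_2x_1x_0$
with $x_0$ a leaf. Then $x_2$ would be bivalent and $z=x_3$, which is absurd
since $s+t>s$. So $x_1$ is a bivalent vertex of $\cC$ with the
profile~$\{s,t\}$.

By Lemma~\ref{lem:level}, this profile does not depend on the rising path and
contains all weights of~$\cC$. Thus the heavy edges are exactly the edges of
weight $s+t$, and $\cC$ is a unitree by Lemma~\ref{lem:prune}. Finally, a
path $zyx$ in $\cC$ which ends at a carrier $x$ extends by a heavy leaf to a
rising path. Then $y$ is bivalent by Lemma~\ref{lem:three}, which is~$(*)$.
\hfill$\Box$

\begin{proposition}[An inner carrier]\label{prop:carrier}
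If some carrier is not a leaf of~$\cC$, then $\cT$ is of type $G$, $J$,
or~$O$.
\end{proposition}

\paragraph{Proof.} Let a carrier $x$ have valency $r\ge2$ in~$\cC$. By
Lemma~\ref{lem:branches} it carries only one heavy leaf, and its other $r$
branches in $\cT$ are similar; call them {\em legs}. They are not single
edges, since a star has no heavy edges. Let $xy$ be the first edge of a leg.
If $y$ were a leaf of~$\cC$, it would be a carrier, and $x$ would
violate~$(*)$. So, by~$(*)$, $y$ is bivalent, and its second neighbor $z$
lies in~$\cC$. Thus $\cC$ has two adjacent edges of equal weight which are
not leaves. Lemma~\ref{lem:level} gives $s=t$, and we scale so that $s=t=1$.

Suppose that $z$ is not a leaf of~$\cC$. At each of $x$ and $z$ keep two
branches of weight~1, including the one through~$y$, and exchange all the
others (Lemma~\ref{lem:exchange}(a)). Now $z$ has three pairwise non-similar
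branches: a leaf of weight~2, a branch of weight~1 smaller than a leg, and a
branch of weight~1 containing a whole leg. This contradicts
Lemma~\ref{lem:branches}.

Hence each leg is a path $xyz$ with $j\ge0$ heavy leaves at~$z$. For $j=0$ we
get $G$ with $m=2$. For $j\ge1$ and $r=2$ we get~$J$. For $j\ge1$ and
$r\ge3$, exchange a heavy leaf at $z$ with two legs not containing~$z$.
Lemma~\ref{lem:exchange}(b) gives $\{1^{r-2},2\}=\{1,2^{j-1}\}$. So $r=3$ and
$j=2$, and the tree is~$O$.
\hfill$\Box$

\begin{proposition}[Carriers are leaves of the core]\label{prop:ends}
If all carriers are leaves of~$\cC$, then $\cT$ is of type $D$, $E$, $K$,
$L$, $M$, $N$, $R$, $S$, or~$T$.
\end{proposition}

\paragraph{Proof.} If $\cC$ is a chain, we get~$E$. Otherwise let $y$ be any
vertex of valency $r\ge3$ in~$\cC$, and let $x$ be any carrier, with $j\ge1$
heavy leaves. By~$(*)$, no neighbor of $y$ is a carrier, and the neighbor $v$
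of $x$ in $\cC$ is bivalent.

Suppose that $s\ne t$. By Proposition~\ref{prop:level} the core is of
type~$C$, with the middle edge~$yv$, and $x$ is the only carrier. Naming the
weights suitably, we have $\pi(y)=\{t,s^{r-1}\}$ and $\pi(x)=\{s,(s+t)^j\}$.
Keep the weights $t,s,s$ at $y$ and $s,s+t$ at~$x$, and exchange the remaining
leaves. By Lemma~\ref{lem:exchange}(b), the multisets $\{s^{r-3}\}$ and
$\{(s+t)^{j-1}\}$ are equal, hence empty. The tree is of type~$D$.

Now let $s=t=1$. If $y$ had the color of~$v$, we could apply
Lemma~\ref{lem:exchange}(c) to $vx$ and to an edge $yy'$ leading away
from~$v$. It would give $\pi(y')=\pi(x)$, making $y'$ a carrier, which it is
not. So $y$ has the color of~$x$, say black. Exchange two branches at $y$ not
containing $x$ with a heavy leaf at~$x$. Lemma~\ref{lem:exchange}(b) gives
$\{1^{r-2}\}=\{1,2^{j-1}\}$, that is, $r=3$ and $j=1$.

Since $x$ and $y$ were arbitrary, $\cC$ is an ordinary unitree whose largest
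white degree is~2 and whose largest black degree is~3, and $\cT$ is obtained
by capping some $i\ge1$ of its $e$ black leaves. In the list of
Proposition~\ref{prop:ordinary}, the trees with these largest degrees and
with a black leaf are the six trees of Figure~\ref{fig:cores}: three from $F$,
two from~$H$, and~$Q$. Capping any $i$ black leaves gives the same passport,
so $\binom ei\le|\Aut\cC|$ by Lemma~\ref{lem:prune}. This leaves the
following possibilities.

\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{lcccl}
$\cC$ & $e$ & $|\Aut\cC|$ & $i$ & $\cT$ \\ \hline
tripod $(2,1,1)$ & 1 & 1 & 1 & $D$ with $s=t=1$ \\
tripod $(2,2,1)$ & 2 & 1 & 2 & $L$ \\
tripod $(2,2,2)$ & 3 & 3 & 1, 2, 3 & $K$, $M$, $N$ \\
$H(3,2)$ & 3 & 1 & 3 & $S$ \\
$H(3,3)$ & 4 & 2 & 4 & $R$ \\
$Q$ & 5 & 1 & 5 & $T$
\end{tabular}
\end{center}
\hfill$\Box$

\medskip

Propositions~\ref{prop:ordinary} and \ref{prop:level} cover the unitrees
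without heavy edges, and Propositions~\ref{prop:inner}, \ref{prop:carrier},
and~\ref{prop:ends} cover all the others. Hence every unitree is on the list.

\subsection{Uniqueness of the listed trees}\label{sec:unique}

In each case we take an arbitrary tree with the given passport and
reconstruct it. From $F$ onwards its weights are integers, by
Remark~\ref{rem:real}.

\medskip

(A,\,B,\,C,\,E) Apart from two vertices $u$ and~$v$ of prescribed colors and
degrees, all vertices have the same degree~$d$. Here $d=s$ for $A$ and~$C$,
and $d=s+t$ for $B$ and~$E$. A leaf other than $u,v$ has weight~$d$, so its
neighbor has degree greater than $d$ and must be $u$ or~$v$. Therefore the
tree is a path from $u$ to $v$ with leaves of weight $d$ at its ends. Put
$k_0=\lfloor(\deg u)/d\rfloor$ and $l_0=\lfloor(\deg v)/d\rfloor$.

If the path has two or more edges, its consecutive weights add up to~$d$.
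Then $u$ and $v$ carry exactly $k_0$ and $l_0$ leaves, and the tree has at
least $k_0+l_0+2$ edges. The number of edges determines the length of the
path, and $\deg u$ determines its weights. If the path is a single edge, the
tree has at most $k_0+l_0+1$ edges. The numbers of black and white vertices
then determine the numbers of leaves at $u$ and~$v$, and $\deg u$ determines
the weight of~$uv$. Thus the passport decides which case occurs and fixes the
tree in that case.

\medskip

(D) There are two black vertices, both of degree $2s+t$, and the white
degrees are $s$, $s$, $s+t$, $s+t$. One white vertex joins the black ones,
and the other three are leaves. Some black vertex has at least two leaves.
Their total weight is less than $2s+t$, so they are exactly the two vertices
of degree~$s$. This determines the tree.

\medskip

(F,\,G) All white vertices but one have degree~1 and so are leaves. The
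remaining one is therefore adjacent to every black vertex, and its profile is
$\{1^k\}$ for $F$ and $\{1^{k-2},2\}$ for~$G$. The black degrees now
determine the tree. In all cases so far the cyclic orders leave no choice.

\medskip

(H,\,I,\,Q) The right-hand side of~\eqref{eq:count} is $1/2$ for $H(k,k)$,
and 1 for the other trees in question. The tree $H(k,k)$ has two
automorphisms. The others have only the identity, because one branch at the
central vertex differs from all other branches there. So the listed tree
accounts for the whole sum.

\medskip

(J,\,K,\,L,\,M,\,N,\,O,\,R,\,S,\,T) The white degrees are at most~2. Hence
all weights are 1 or~2, and each edge of weight~2 ends in a white leaf. The
number of these edges is the total weight minus the number of all edges, so
it is fixed by the passport. Deleting them lowers the black degrees by even
numbers and leaves an ordinary tree. For $J$ its black degrees are one even
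and two odd numbers with sum~4, that is, $2,1,1$. For $O$ they are four odd
numbers with sum~6, that is, $3,1,1,1$. In the other cases each deletion
turns a degree~3 into a degree~1. Thus the passport of the ordinary tree is
determined. By the cases $B,F,H,Q$, so is the tree: it is the chain, the
tripod, or the tree $H(3,2)$, $H(3,3)$, $Q$ used in the construction.

It remains to put the leaves back. For $J$ and $O$ the degrees prescribe the
number of leaves at each vertex, and the positions of the central leaf differ
by rotations. In the other cases either all black leaves are capped, or one
or two leaves of the tripod $(2,2,2)$ are; the choices again differ by
rotations.

\medskip

(P) The valencies of the five white vertices add up to~7, so at least three
of these vertices are leaves. Such a leaf has weight~3, and a black vertex of
degree~5 cannot have two of them. So each of the three black vertices has
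exactly one. Deleting them gives the passport $(2^3,3^2)$, whose only tree,
by case~$E$, is the chain with the weights $2,1,1,2$. The two positions of
the middle leaf differ by a half-turn.

\medskip

This completes the proof of Theorem~\ref{th:main}.
\hfill$\Box$

\section{Further questions}\label{sec:further}

\paragraph{A proof by counting alone.} We have counted only ordinary trees.
Our argument therefore does not settle the question of Lu and
Song~\cite{LuSong1}, who ask for a derivation of the theorem from Kochetkov's
formula.

\paragraph{Passports with few trees.} Adrianov~\cite{Adrianov} also listed
the passports having exactly two or three ordinary trees, and the weighted
version of this problem is posed in~\cite[Section~7]{PZ}. The lemmas of
Section~\ref{sec:operations} rely on uniqueness, and we do not know whether
a reduction to a core is possible in that setting.

\end{document}
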